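\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{lemmaletter}{Lemma}
\renewcommand{\thelemmaletter}{\Alph{lemmaletter}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Adm}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Stability of the total $Q$-curvature]{A short proof of quantitative
stability for the total $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

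\begin{abstract}
We give a short proof of the stability theorem of Andrade, K\"onig, Ratzkin and
Wei: on an admissible closed manifold, the deficit of the total $Q$-curvature of
order $2k$ controls a power of the distance to the minimizers, and generically
it controls the square. The inequality follows from one unconstrained
finite-dimensional reduction. The generic statement needs no transversality
theory. We minimize the Yamabe constant of order $2k$, plus a quadratic penalty,
over a finite-dimensional family of rapidly oscillating metrics. The metric
selected in this way has only nondegenerate minimizers. The generic set obtained
is open in the $C^k$ topology and dense in the $C^\infty$ topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The $Q$-curvature problem of order $2k$}

Fix integers $k\ge1$ and $n>2k$ and a closed $n$-manifold $M$, and put
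$p=\frac{2n}{n-2k}$. To a smooth metric $g$, Graham, Jenne, Mason and Sparling
\cite{GJMS} attach a natural, conformally covariant operator $P_g$. It is
self-adjoint and has leading part $(-\Delta_g)^k$. Up to the factor
$\frac2{n-2k}$, which we omit, the volume-normalized total $Q$-curvature of
$u^{4/(n-2k)}g$ is
\[
\Q_g(u)=\frac{E_g(u,u)}{\|u\|_p^2},\qquad
E_g(u,w)=\int_M uP_gw\ud\mu_g,\qquad u,w\in H^k:=W^{k,2}(M).
\]
Let $Y(g)$ be the infimum of $\Q_g$ over the functions that are positive almost
everywhere, and let $\M_g$ be the set of such functions attaining it.

Following \cite{AKRW}, a smooth metric is called \emph{admissible} if it
satisfies the hypotheses of the existence theorem of Mazumdar and V\'etois
\cite{MV}:
\begin{itemize}
\item[(A1)] $Y(g)>0$;
\item[(A2)] $P_g$ is invertible and its Green's function $G_g$ is positive;
\item[(A3)] if $n\le2k+3$ or $g$ is locally conformally flat, then the mass of
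$P_g$ is positive at some point.
\end{itemize}
The mass at $\xi$ is the constant term in the expansion of the Green's function
at its pole $\xi$, after a conformal normalization that depends only on the germ
of $g$ at $\xi$. We write $\Adm$ for the set of admissible metrics. All metrics
in this paper are smooth, and $C^k$, $C^{k,\alpha}$, $C^\infty$ refer to the
topologies induced on $\Adm$.

\subsection{Stability near minimizing metrics}

The distance from $u\neq0$ to the minimizers is measured by
\[
d(u,\M_g)=\inf_{v\in\M_g}\frac{\|u-v\|_{H^k}}{\|u\|_{H^k}}\le1 .
\]
We call $(v,\psi)\in\M_g\times H^k$ a \emph{degenerate pair} for $g$ if
\begin{equation}\label{pair}
\|v\|_p=\|\psi\|_p=1,\qquad P_g\psi=(p-1)Y(g)\,v^{p-2}\psi .
\end{equation}
Let $\mathcal G$ be the set of admissible metrics that have no degenerate pair.

\begin{maintheorem}\label{main}
Let $M$ be a closed manifold of dimension $n>2k$.
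\begin{itemize}
\item[(i)] For every $g\in\Adm$ there are $c>0$ and $\gamma\ge0$ such that
\begin{equation}\label{stab}
c\,d(u,\M_g)^{2+\gamma}\le\Q_g(u)-Y(g)
\end{equation}
for all nonzero $u\in H^k$ with $u\ge0$. For an arbitrary nonzero $u\in H^k$,
\eqref{stab} holds for $u$ or for $-u$. If $g\in\mathcal G$, one can take
$\gamma=0$.
\item[(ii)] The set $\mathcal G$ is open in $\Adm$ for the $C^k$ topology and
dense in $\Adm$ for the $C^\infty$ topology. In particular it is open and dense
for the $C^{k,\alpha}$ topology, for every $\alpha\in(0,1)$.
\end{itemize}
\end{maintheorem}

The choice of sign in (i) is necessary, because $\Q_g(-u)=\Q_g(u)$. With the
$C^{k,\alpha}$ topology, Theorem \ref{main} is the main theorem of Andrade,
K\"onig, Ratzkin and Wei \cite[Theorem 1]{AKRW}.

The model for \eqref{stab} is the inequality of Bianchi and Egnell \cite{BE} on
the round sphere. For $k=1$ and general manifolds, the result is due to
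Engelstein, Neumayer and Spolaor \cite{ENS}. They combine a Lyapunov--Schmidt
reduction with the \L ojasiewicz inequality, an approach that goes back to
\cite{Simon,CES}, and their generic statement builds on work of Anderson
\cite{And} on Yamabe metrics. The paper \cite{AKRW} carries the reduction over
to every $k$. For genericity it appeals to Henry's version of the Sard--Smale
theorem and to results of \cite{CLY,BCS}.

Our proof of (i) uses the mechanism of \cite{ENS}, but applies it to
$E_g(u,u)-Y(g)\|u\|_p^2$ on the whole Hilbert space. The constraint manifold and
the discussion of integrability are then not needed.

The main point is the proof of density in (ii), which has two steps. Let $g_t$,
$t\in\R^J$, be metrics with a common volume form, and choose $t$ to minimize
$Y(g_t)+|t-t_0|^2$. The second derivative test shows that every degenerate pair
for this metric satisfies
\begin{equation}\label{idea}
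\partial_{t_j}E_{g_t}(v,\psi)=0,\qquad j=1,\dots,J .
\end{equation}
Next, let $t_j$ be the amplitude of a rapid transverse trace-free oscillation of
the metric, cut off by a function $a_j$. To leading order, the left side of
\eqref{idea} is then a nonzero multiple of $\int a_j^2v\psi$. For suitable
$a_j$, these integrals cannot all vanish.

Each of these tools has a history. Quadratic penalization is the device behind
smooth variational principles \cite{BP}. The quadratic effect of fast
oscillations on scalar curvature is used in convex integration \cite{ART}. The
constant that we need is a flat counterpart of the second variation of the total
$Q$-curvature, computed by Matsumoto \cite{Mat} for $n=2k$ and by Gong, Kim and
Wei \cite{GKW} for $n>2k$. We have not found this combination in the literature.

\begin{remark}
A direct transversality argument meets an obstruction. For $k=1$, take
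$\mathbb S^1(1/\sqrt{n-2})\times\mathbb S^{n-1}$, with arclength $s$ on the
circle, and let $v$ be the constant solution. The function
$\psi=\cos(\sqrt{n-2}\,s)$ solves the linearized equation in \eqref{pair}. It
also solves the static equation $\nabla^2\psi-(\Delta\psi)g-\psi\Ric=0$. Hence
it is orthogonal to the range of the linearization of the constant curvature
equation in \emph{both} variables $(g,u)$. So the surjectivity asserted in
\cite[Section 4.3]{AKRW} does not hold at every admissible metric. Our proof
does not need it.
\end{remark}

Section \ref{sec:not} fixes notation. Section \ref{sec:pre} collects elementary
facts and the results we quote. Theorem \ref{main} is proved in Section
\ref{sec:proof}, and the constant mentioned above is shown to be nonzero in the
appendix.

\section{Notation}\label{sec:not}

\begin{itemize}
\item $H^s=W^{s,2}(M)$, and $\|\cdot\|_q$ is the norm of $L^q(M,\mu_g)$.
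\item $E_g(u)=E_g(u,u)$ and $\M_g^*=\{v\in\M_g:\|v\|_p=1\}$.
\item $S$ is the largest constant such that
$S\|u\|_p^2\le\int_{\R^n}u(-\Delta)^ku$ for all $u\in C_c^\infty(\R^n)$.
\item When the metric is fixed, we write $P,E,\Q,Y,\M$ and omit $\mathrm d\mu_g$.
\end{itemize}
We use standard linear elliptic theory and the analytic implicit function
theorem \cite[\S15]{Dei} without comment.

\section{Preliminaries}\label{sec:pre}

\subsection{Continuity and coercivity of the energy}

By its construction \cite{GJMS}, in any chart $P_g$ is a universal finite sum of
terms
\begin{equation}\label{structure}
f(g)\,\partial^{\alpha_1}g\cdots\partial^{\alpha_r}g\;\partial^\beta,\qquad
|\alpha_1|+\dots+|\alpha_r|+|\beta|=2k,
\end{equation}
where $f$ is a smooth function of the matrix $g$.

\begin{lemma}\label{lem:form}
If $g_i\to g$ in $C^k$, then $E_{g_i}\to E_g$ in the norm of bilinear forms on
$H^k$. If moreover $E_g$ is coercive, then so is $E_{g_i}$ for large $i$, and
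$\Q_{g_i}/\Q_g\to1$ uniformly. In particular $Y(g_i)\to Y(g)$.
\end{lemma}

\begin{proof}
After a partition of unity, $E_g(u,w)$ is a sum of integrals of products of
derivatives of $g$, $u$ and $w$, of total order at most $2k$. If one factor has
order $j>k$, integrate by parts $j-k$ times. Afterwards every factor has order
at most $k$. This gives the first assertion, and the others follow from it.
\end{proof}

The next lemma uses Moreau's cone decomposition, in the form that Han and
Mangasarian \cite{HM} gave for matrices not known to be positive.

\begin{lemma}\label{lem:coercive}
If $g\in\Adm$, then $E(u)\ge Y\|u\|_p^2$ for all $u\in H^k$, and $E$ is coercive.
\end{lemma}

\begin{proof}
The inequality holds on the closed cone $\mathcal C=\{w\in H^k:w\ge0\}$. By (A1)
and G\aa rding's inequality, $E$ is coercive on $\mathcal C$ and weakly lower
semicontinuous. Given $u$, let $w$ minimize $E(w-u)$ over $\mathcal C$, and put
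$z=w-u$. Then $E(z,w)=0$, and $E(z,\phi)\ge0$ for all $\phi\in\mathcal C$. By
(A2) we may take $\phi=P^{-1}f$ for any smooth $f\ge0$, so $z\ge0$. Hence
\[
E(u)=E(w-z)=E(w+z)\ge Y\|w+z\|_p^2\ge Y\|u\|_p^2 .
\]
G\aa rding's inequality now gives coercivity on $H^k$.
\end{proof}

\subsection{Quoted results and compactness}

We quote the existence theory behind the definition of $\Adm$, and the
finite-dimensional \L ojasiewicz inequality.

\begin{lemmaletter}\label{lem:A}
Let $g\in\Adm$, so that $E$ is coercive and $Y=\inf_{u\ne0}\Q(u)$ by Lemma
\ref{lem:coercive}.
\begin{itemize}
\item[(a)] If $r_i\rightharpoonup0$ in $H^k$, then $E(r_i)\ge S\|r_i\|_p^2-o(1)$.
\item[(b)] $Y<S$.
\item[(c)] Every minimizer of $\Q$ on $H^k\setminus\{0\}$ is smooth and has no zero.
\end{itemize}
\end{lemmaletter}

Part (a) is the almost sharp Sobolev inequality \cite[Theorem 2]{Maz}, since
lower order terms tend to zero along $r_i$. Part (b) is the outcome of the test
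function estimates in \cite[Sections 2 and 3]{MV}. Part (c) is
\cite[Theorem 3]{Maz}, with the regularity theory in the appendix of that paper.

\begin{lemmaletter}[\cite{Loj}]\label{lem:B}
Let $f$ be real analytic near $0\in\R^l$, with $f(0)=0$. There are $\theta\ge2$
and $C>0$ such that $\dist(x,f^{-1}(0))^\theta\le C|f(x)|$ for all $x$ near $0$.
\end{lemmaletter}

\begin{lemma}\label{lem:compact}
Let $g\in\Adm$. If $\|u_i\|_p=1$ and $E(u_i)\to Y$, then a subsequence converges
in $H^k$ to an element of $\M^*\cup(-\M^*)$. In particular $\M^*$ is nonempty
and compact.
\end{lemma}

\begin{proof}
Along a subsequence, $u_i=u+r_i$ with $r_i\to0$ weakly and almost everywhere.
Put $\sigma=\|u\|_p^p$. The Brezis--Lieb lemma \cite{BL} gives
$\|r_i\|_p^p\to1-\sigma$. By Lemma \ref{lem:A}(a),
\[
Y=E(u)+\lim E(r_i)\ge Y\sigma^{2/p}+S(1-\sigma)^{2/p}.
\]
Since $S>Y$ and $p>2$, this forces $\sigma=1$ and then $E(r_i)\to0$. Lemma
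\ref{lem:A}(c) shows that $u$ has a strict sign.
\end{proof}

\section{Generic stability estimates (proof of Theorem \ref{main})}\label{sec:proof}

\subsection{The local estimate}

Let $g\in\Adm$, give $H^k$ the inner product $E$, and put
\[
F(u)=E(u)-Y\|u\|_p^2\ge0 .
\]
Since $p>2$, the function $F$ is $C^2$ on $H^k\setminus\{0\}$. Its gradient is
$2\mathcal N$, where
\[
\mathcal N(u)=u-Y\|u\|_p^{2-p}P^{-1}(|u|^{p-2}u).
\]
At $v\in\M^*$ we have $Pv=Yv^{p-1}$, and $L=D\mathcal N(v)$ is given by
\[
L\phi=\phi-YP^{-1}\Big((p-1)v^{p-2}\phi-(p-2)v^{p-1}\int v^{p-1}\phi\Big).
\]
The operator $L$ is self-adjoint and nonnegative on $H^k$. It is a compact
perturbation of the identity on every $H^s$ with $s\ge k$. Its kernel $K$ is
finite-dimensional and consists of smooth functions.

Testing the equation in \eqref{pair} with $v$ shows that each of its solutions
satisfies
\begin{equation}\label{orth}
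\int v^{p-1}\psi=0 .
\end{equation}
Since $Lv=0$, it follows that
\begin{equation}\label{kernel}
K=\R v\oplus\{\psi:P\psi=(p-1)Yv^{p-2}\psi\}.
\end{equation}

\begin{proposition}\label{prop:local}
For each $v\in\M^*$ there are $\theta\ge2$ and $C>0$ such that
$\dist_{H^k}(u,\M)^\theta\le CF(u)$ for all $u$ in an $H^k$-neighborhood of $v$.
If $g\in\mathcal G$, one can take $\theta=2$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $K$. Fix an integer $s>n/2$, so that
$X=H^s$ is a Banach algebra contained in $H^k\cap C^0$. As $v$ is smooth and
positive, the binomial series shows that $F$ and $\mathcal N:X\to X$ are
analytic near $v$ in $X$. By the Fredholm alternative, $L$ is invertible on
$X\cap K^\perp$. The implicit function theorem gives an analytic map $\Phi$,
from a neighborhood of $0$ in $K$ to the positive functions in $X$, such that
\[
\Phi(0)=v,\qquad \Pi(\Phi(x)-v)=x,\qquad \mathcal N(\Phi(x))\in K .
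\]

For $u$ close to $v$ in $H^k$, put $x=\Pi(u-v)$. Then $u-\Phi(x)\in K^\perp$,
and the derivative of $F$ at $\Phi(x)$ vanishes on $K^\perp$. The Hessian of $F$
is coercive on $K^\perp$ at $v$, hence uniformly so on a ball about $v$.
Taylor's formula yields
\begin{equation}\label{taylor}
F(u)\ge f(x)+c\,\|u-\Phi(x)\|_{H^k}^2,\qquad f:=F\circ\Phi\ge0 .
\end{equation}
The function $f$ is analytic and $f(0)=0$. The map $\Phi$ is Lipschitz near $0$
and sends the zeros of $f$ into $\M$. By Lemma \ref{lem:B} and \eqref{taylor},
\[
\dist_{H^k}(u,\M)\le\|u-\Phi(x)\|_{H^k}+C\dist(x,f^{-1}(0))
\le CF(u)^{1/2}+CF(u)^{1/\theta}.
\]
This proves the first claim, since $F(u)\le1$ near $v$. If $g\in\mathcal G$,
then $K=\R v$ by \eqref{kernel}. In that case $\Phi(x)=v+x\in\M$, and the term
$F(u)^{1/\theta}$ is absent.
\end{proof}

\subsection{The global estimate}

\begin{proof}[Proof of Theorem \ref{main}(i)]
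By homogeneity we may assume $\|u\|_p=1$. Then $\Q(u)-Y=F(u)$, and
$\|u\|_{H^k}$ is bounded below. Cover the compact set $\M^*$ by finitely many of
the neighborhoods from Proposition \ref{prop:local}, chosen so small that they
contain no nonpositive function. Let $U$ be their union, and let $2+\gamma$ be
the largest of their exponents. Since $d\le1$, inequality \eqref{stab} holds for
$u\in U$. For $u\notin U\cup(-U)$, Lemma \ref{lem:compact} bounds $F(u)$ below
by a positive constant, so \eqref{stab} holds there too. The remaining set $-U$
contains no nonnegative function, and for $u\in-U$ the inequality holds for $-u$.
\end{proof}

\subsection{Generic nondegeneracy}

We first show that degenerate pairs survive in the limit.

\begin{lemma}\label{lem:pairs}
Let $g_i,g\in\Adm$ with $g_i\to g$ in $C^k$, and let $(v_i,\psi_i)$ be a
degenerate pair for $g_i$. Then a subsequence converges in $H^k\times H^k$ to a
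degenerate pair for $g$. If $g_i\to g$ in $C^m$ with $m\ge2k$, this subsequence
is bounded in $W^{m,q}$ for every $q<\infty$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:form} and \ref{lem:compact}, we may assume that
$v_i\to v\in\M_g^*$ in $H^k$. Each of the functions $u_i=v_i$ and $u_i=\psi_i$
is smooth and solves an equation $P_{g_i}u_i=V_iu_i$. Here $V_i$ is a constant
multiple of $v_i^{p-2}$, and $V_i$ converges in $L^{n/(2k)}$ to a smooth
function $V$.

By H\"older's inequality $E_{g_i}(\psi_i)$ is bounded, so we may assume that
$\psi_i\rightharpoonup\psi$ in $H^k$. Then $V_i\psi_i=(V_i-V)\psi_i+V\psi_i$
converges to $V\psi$ strongly in $H^{-k}$. Lemma \ref{lem:form} gives
$\psi_i\to\psi$ in $H^k$, so $(v,\psi)$ is a degenerate pair.

Now suppose that $g_i\to g$ in $C^m$. The coefficients of $P_{g_i}$ converge in
$C^{m-2k}$, so for large $i$
\begin{equation}\label{elliptic}
\|u\|_{W^{j+2k,q}}\le C\|P_{g_i}u\|_{W^{j,q}},\qquad
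0\le j\le m-2k,\quad 1<q<\infty,
\end{equation}
with $C$ independent of $i$. For $1<q<\frac n{2k}$, the H\"older and Sobolev
inequalities give
\[
\|u_i\|_{W^{2k,q}}\le C\|V_i-V\|_{n/(2k)}\|u_i\|_{W^{2k,q}}+C\|u_i\|_q .
\]
Absorb the first term on the right, and interpolate the second between
$W^{2k,q}$ and $L^1$. It follows that $v_i$ and $\psi_i$ are bounded in
$W^{2k,q}$ for all such $q$, hence in every $L^r$ with $r<\infty$. By
\eqref{elliptic} they are bounded in $W^{2k,q}$ for every $q<\infty$. In
particular $v_i\to v$ uniformly, so $v_i\ge c>0$. We now iterate
\eqref{elliptic} with $q>n$, using that $W^{j,q}$ is an algebra for $j\ge1$.
\end{proof}

Density is required inside $\Adm$, so our perturbations must stay admissible.

\begin{lemma}\label{lem:adm}
For $g\in\Adm$ there is a point $\xi\in M$ with the following property. For each
neighborhood $\Omega$ of $\xi$ there is an integer $m$ such that every metric
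that equals $g$ on $\Omega$ and is close enough to $g$ in $C^m$ is admissible.
\end{lemma}

\begin{proof}
If (A3) requires a point of positive mass, let $\xi$ be such a point. Otherwise
let $\xi$ be a point where the Weyl tensor is nonzero. It suffices to show that
if $g_i\to g$ in $C^\infty$ and $g_i=g$ on $\Omega$, then $g_i\in\Adm$ for large
$i$. Lemma \ref{lem:form} gives (A1) and the invertibility of $P_{g_i}$.

For (A2) we use the usual parametrix. Let $d_i$ be the distance function of
$g_i$, let $\chi$ be a fixed cutoff equal to $1$ near $0$, and let
$b|x|^{2k-n}$, $b>0$, be the fundamental solution of $(-\Delta)^k$ on $\R^n$.
Put $\Gamma_i=b\,\chi(d_i)d_i^{2k-n}$. In normal coordinates one sees that
$P_{g_i}\Gamma_i(\cdot,y)=\delta_y-R_i(\cdot,y)$, where $|R_i|\le Cd_i^{1-n}$
uniformly in $i$. Writing products for compositions of kernels, we have
\[
G_{g_i}=\Gamma_i+\Gamma_i(R_i+\dots+R_i^n)+G_{g_i}R_i^{n+1}.
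\]
By Giraud's lemma on such compositions \cite[Proposition 4.12]{Aub}, the middle
term is $O(d_i^{2k-n+1/2})$ and $R_i^{n+1}$ is bounded. The last term is then
bounded by \eqref{elliptic}. So $G_{g_i}>0$ on a neighborhood of the diagonal
that does not depend on $i$. If $y_i\to y$, then
$P_{g_i}^{-1}\delta_{y_i}\to P_g^{-1}\delta_y$ in $H^{-n}$, and by interior
estimates the convergence is locally uniform away from $y$. Thus
$G_{g_i}\to G_g>0$ uniformly outside that neighborhood, and (A2) holds.

Finally,
\[
G_{g_i}(\cdot,\xi)-G_g(\cdot,\xi)=P_{g_i}^{-1}(P_g-P_{g_i})G_g(\cdot,\xi)
\longrightarrow0\quad\text{in }C^\infty(M),
\]
because $P_g-P_{g_i}$ vanishes on $\Omega$. So a positive mass at $\xi$ stays
positive, while the Weyl tensor at $\xi$ does not change. This gives (A3).
\end{proof}

We turn to the oscillations. Given an orthonormal basis $e_1,\dots,e_n$, let
$\Theta(s)$ be the symmetric endomorphism that acts as
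\[
\begin{pmatrix}\cos s&\sin s\\ \sin s&-\cos s\end{pmatrix}
\]
on the span of $e_2,e_3$ and vanishes on the other basis vectors. It is
trace-free and annihilates $e_1$. The following fact is proved in the appendix.

\begin{lemma}\label{lem:model}
For the metric $\exp(\tau\Theta(x_1))$ on $\R^n$, the function $P1$ is a
constant $\omega(\tau)$. Moreover $\omega(\tau)=c_{n,k}\tau^2+O(\tau^3)$ with
$c_{n,k}\ne0$.
\end{lemma}

Let $B$ be a small coordinate ball in $(M,g)$. On $B$, choose a smooth function
$\varphi$ with $|\nabla\varphi|=1$, such as the distance from a nearby point
outside $\overline B$. Complete $e_1=\nabla\varphi$ to an orthonormal frame. For
$a\in C_c^\infty(B)$, an integer $m\ge2k$ and large $\lambda$, put
\begin{equation}\label{osc}
\eps=\lambda^{-m-1/2},\qquad A=\eps\,a\,\Theta(\lambda\varphi),\qquad
g_t=g(e^{tA}\cdot,\cdot),\qquad 0\le t\le3 .
\end{equation}
These metrics have the volume form of $g$, and
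$\|g_t-g\|_{C^m}=O(\lambda^{-1/2})$.

\begin{lemma}\label{lem:osc}
As $\lambda\to\infty$,
\[
\partial_tE_{g_t}(v,\psi)
=\eps^2\lambda^{2k}\Big(2c_{n,k}\,t\int_Ma^2v\psi\ud\mu_g+O(\lambda^{-1/2})\Big),
\]
uniformly for $t\in[0,3]$ and for $v,\psi$ in a bounded subset of $H^m$.
\end{lemma}

\begin{proof}
For $|\alpha|\le2k$ and $j\ge1$ we have $\partial^\alpha g_t=O(1)$ and
$\partial_t^j\partial^\alpha g_t=O(\eps^j\lambda^{|\alpha|})$. By
\eqref{structure}, the coefficients of $\partial_t^jP_{g_t}$ are
$O(\eps^j\lambda^{2k})$. Denoting $t$-derivatives at $t=0$ by dots, we obtain
\[
\partial_tE_{g_t}(v,\psi)=\int\psi\dot Pv+t\int\psi\ddot Pv+O(\eps^3\lambda^{2k}).
\]

\emph{Step 1. The quadratic term.} Every term of $\ddot P$ has coefficient
$O(\eps^2\lambda^{2k-1})$, except those in which all $2k$ derivatives fall on
$\cos\lambda\varphi$ or $\sin\lambda\varphi$ and each produces a factor
$\lambda$. These terms form a multiplication operator. Its value at a point $x$
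is unchanged if $g$, $a$, the frame and $\mathrm d\varphi$ are frozen at $x$.
The frozen metric is isometric to $\exp(t\eps a(x)\Theta(\lambda x_1))$ on
$\R^n$, for which $P1=\lambda^{2k}\omega(t\eps a(x))$ by scaling. By Lemma
\ref{lem:model},
\[
\int\psi\ddot Pv=2c_{n,k}\,\eps^2\lambda^{2k}\int a^2v\psi+O(\eps^2\lambda^{2k-1}).
\]

\emph{Step 2. The linear term.} Moving all derivatives off $A$, we write
$\int\psi\dot Pv=\int\langle T(v,\psi),A\rangle$. Here $T$ is a natural bilinear
differential operator of $g$, with values in symmetric tensors, of total order
at most $2k$. Consider its terms with $2k$ derivatives on one argument. Their
symbol is a symmetric matrix that depends $O(n)$-equivariantly on a single
covector $\zeta$. It is therefore a combination of
$|\zeta|^{2k-2}\zeta\otimes\zeta$ and $|\zeta|^{2k}g$. So these terms are
constant multiples of
\[
\psi\,\nabla^2\Delta^{k-1}v,\qquad\psi\,(\Delta^kv)\,g,
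\]
and of the same expressions with $v$ and $\psi$ exchanged. The second expression
pairs to zero with $A$. For the first,
\[
\int\psi\langle\nabla^2\Delta^{k-1}v,A\rangle
=-\int\langle\nabla\Delta^{k-1}v,\ \psi\Div A+A\nabla\psi\rangle ,
\]
and $\Div A$ contains no factor $\lambda$ because
$\Theta'(\lambda\varphi)\nabla\varphi=0$. Hence $\int\psi\dot Pv$ is a finite
sum of integrals
\[
\eps\int e^{\pm\mathrm i\lambda\varphi}\,h\;\partial^\alpha v\,\partial^\beta\psi,
\qquad|\alpha|,|\beta|\le2k-1,
\]
with $h\in C_c^\infty(B)$ independent of $\lambda$. We integrate by parts
$m-2k+1$ times along $\nabla\varphi$. This puts at most $m$ derivatives on each
of $v$ and $\psi$, and gives
\[
\int\psi\dot Pv=O(\eps\lambda^{2k-m-1})=O(\eps^2\lambda^{2k-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{lem:pairs}, $\Adm\setminus\mathcal G$ is closed in $\Adm$ for the
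$C^k$ topology. To prove density, fix $g\in\Adm$ and let $\xi$ be as in Lemma
\ref{lem:adm}.

\emph{Step 1. The family of metrics.} Applied to the constant sequence $g_i=g$,
Lemma \ref{lem:pairs} shows that the degenerate pairs $(v,\psi)$ of $g$ are
bounded in $C^1$. Since $\|\psi\|_p=1$, there is $r>0$ such that each of these
$\psi$ is free of zeros on some ball of radius $r$. Choose disjoint small balls
$B_1,\dots,B_J$, whose closures avoid $\xi$, such that every ball of radius $r$
contains one of them. Choose nonzero functions $a_j\in C_c^\infty(B_j)$. As
$v>0$,
\begin{equation}\label{detect}
\text{every degenerate pair for $g$ has }\int a_j^2v\psi\neq0\text{ for some }j.
\end{equation}
For $t\in[1,3]^J$, let $g_t$ be given on $B_j$ by \eqref{osc} with $(a_j,t_j)$
in place of $(a,t)$, and let $g_t=g$ elsewhere. We take $m\ge2k$ as large as we
like, and at least as large as Lemma \ref{lem:adm} requires. As
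$\lambda\to\infty$, we have $g_t\to g$ in $C^m$ uniformly in $t$. So all the
$g_t$ are admissible for large $\lambda$.

\emph{Step 2. The choice of $t$.} Put $t_0=(2,\dots,2)$, and let $t^\lambda$
minimize the continuous function $Y(g_t)+|t-t_0|^2$ on $[1,3]^J$. By Lemma
\ref{lem:form}, $Y(g_t)\to Y(g)$ uniformly in $t$. Hence $t^\lambda$ is an
interior point for large $\lambda$. Suppose that $(v,\psi)$ is a degenerate pair
for $g_{t^\lambda}$. Then the smooth function
\[
\Psi(t,s)=\Q_{g_t}(v+s\psi)+|t-t_0|^2
\]
has a local minimum at $(t^\lambda,0)$. By \eqref{kernel}, $\partial_s^2\Psi=0$
at that point. In a positive semidefinite matrix, a zero diagonal entry forces
its row to vanish. So $\partial_{t_j}\partial_s\Psi(t^\lambda,0)=0$ for all $j$.
The volume form does not depend on $t$, so \eqref{orth} gives
$\partial_s\Psi(t,0)=2E_{g_t}(v,\psi)$. Therefore
\begin{equation}\label{mixed}
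\partial_{t_j}E_{g_t}(v,\psi)\big|_{t=t^\lambda}=0,\qquad j=1,\dots,J .
\end{equation}

\emph{Step 3. Conclusion.} We claim that $g_{t^\lambda}\in\mathcal G$ for all
large $\lambda$. Otherwise there are degenerate pairs $(v_\lambda,\psi_\lambda)$
for $g_{t^\lambda}$ along a sequence $\lambda\to\infty$. By Lemma
\ref{lem:pairs}, we may assume that they are bounded in $H^m$ and converge in
$H^k$ to a degenerate pair $(v,\psi)$ for $g$. The balls $B_j$ are disjoint, so
Lemma \ref{lem:osc} applies to each derivative in \eqref{mixed}. Since
$t_j^\lambda\ge1$ and $c_{n,k}\neq0$, it gives
$\int a_j^2v_\lambda\psi_\lambda=O(\lambda^{-1/2})$. Thus $\int a_j^2v\psi=0$
for every $j$, contrary to \eqref{detect}.

So $g$ is a $C^m$-limit of elements of $\mathcal G$ for arbitrarily large $m$,
and the proof is complete.
\end{proof}

\appendix

\section{The GJMS operator of the model metric}

We recall the construction of $P_g$ from \cite[Chapter 3]{FG} and \cite{GJMS};
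see also \cite[(2.1)]{FGJ}. Primes denote derivatives in a formal variable
$\rho$. For a family of metrics $g_\rho$ with $g_0=g$, put
$\ell=\frac12\log(\det g_\rho/\det g)$. Since $k<n/2$, the ambient equation
\begin{equation}\label{amb1}
\rho g_\rho''-\rho g_\rho'g_\rho^{-1}g_\rho'
+\big(\rho\ell'-\tfrac n2+1\big)g_\rho'-\ell'g_\rho+\Ric(g_\rho)=O(\rho^k)
\end{equation}
determines the Taylor coefficients of $g_\rho$ through order $k$ by a
nonsingular recursion. The trace of \eqref{amb1} at $\rho=0$ and the $\rho\rho$
component of the ambient Ricci equation give
\begin{equation}\label{amb2}
\ell'(0)=\frac{R_g}{2(n-1)},\qquad
\ell''=-\tfrac14\tr\big((g_\rho^{-1}g_\rho')^2\big)+O(\rho^{k-1}),
\end{equation}
where $R_g$ is the scalar curvature. Each function $f_0$ has a unique extension
$f=f_0+f_1\rho+\dots+f_{k-1}\rho^{k-1}$ for which the left side of the next
formula is $O(\rho^{k-1})$, and then
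\begin{equation}\label{amb3}
-2\rho f''+(2k-2-2\rho\ell')f'+\Delta_{g_\rho}f-\big(\tfrac n2-k\big)\ell'f
=\kappa_k\,\rho^{k-1}P_gf_0+O(\rho^k),
\end{equation}
with a constant $\kappa_k\ne0$. The computation below follows the same route as
the one made at positive Einstein metrics in \cite{GKW}.

\begin{proof}[Proof of Lemma \ref{lem:model}]
The metric $g=\exp(\tau\Theta(x_1))$ is invariant under translations in
$x_2,\dots,x_n$. It is also invariant under a translation by $s$ in $x_1$
combined with a rotation by $s/2$ in the $(x_2,x_3)$-plane. So it is
homogeneous, and $P1$, $\ell$ and the extension $f$ of $f_0=1$ do not depend on
$x$.

The tensor $\Theta(x_1)$ is trace-free and divergence-free, and
$\Delta\Theta=-\Theta$. Hence the linearized Ricci tensor in the direction
$\Theta$ is $\frac12\Theta$. Linearizing \eqref{amb1}, we find
$g_\rho=I+\tau\eta(\rho)\Theta+O(\tau^2)$ through order $\rho^k$, where
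\[
\rho\eta''-\big(\tfrac n2-1\big)\eta'+\tfrac12\eta=O(\rho^k),\qquad\eta(0)=1 .
\]
The Taylor coefficients of $\eta$ satisfy
\[
\eta_{j+1}=\frac{\eta_j}{(j+1)(n-2-2j)},\qquad0\le j\le k-1,
\]
so $\eta_0,\dots,\eta_k$ are all positive.

The slices $x_1=\mathrm{const}$ are flat and $\det g=1$. Therefore
\[
R_g=-\tfrac14\tr\big((g^{-1}\partial_1g)^2\big)=-\tfrac12\tau^2+O(\tau^3).
\]
Also $\tr\Theta^2=2$, so \eqref{amb2} gives
$\ell''=-\frac12\tau^2(\eta')^2+O(\tau^3)$ through order $\rho^{k-2}$.
Consequently
\[
\ell'=-\tau^2(\beta_0+\beta_1\rho+\dots+\beta_{k-1}\rho^{k-1})+O(\tau^3)+O(\rho^k),
\qquad\text{with all }\beta_j>0 .
\]
In \eqref{amb3} we have $\Delta_{g_\rho}f=0$, and the recursion for the $f_j$
gives $f=1+O(\tau^2)$. The polynomial $-2\rho f''+(2k-2)f'$ has no term of
degree $k-1$. Comparing the coefficients of $\rho^{k-1}$ yields
\[
\kappa_k\,\omega(\tau)=\big(\tfrac n2-k\big)\beta_{k-1}\tau^2+O(\tau^3).\qedhere
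\]
\end{proof}

\end{document}
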